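\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\OL{\mathcal{O}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\A{\mathbf{A}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\rbar{\overline{r}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Gal{\mathrm{Gal}}
\def\Frob{\mathrm{Frob}}
\def\ad{\mathrm{ad}}
\def\BC{\mathrm{BC}}
\def\Rloc{R_{\mathrm{loc}}}
\def\onto{\twoheadrightarrow}
\def\wh{\widehat}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\End{End}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conjB}{Conjecture B}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\begin{document}

\title{Modularity Lifting without Complexes}
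\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the conditional modularity lifting theorem of
Calegari and Geraghty for $\GL(n)$ over an arbitrary number field. Earlier
proofs construct perfect complexes with a Hecke action, patch them, and
estimate the depth of the result. We regard homology as a functor of its
coefficients and use only its long exact sequences. The commutative algebra
then fits on a page, and the congruence behind Taylor's avoidance of Ihara's
lemma becomes an equality of functors.

We also prove the statement about local deformation rings which is needed
when the residual representation is non-trivial at the places dividing the
level.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the proof of the main theorem of Calegari and
Geraghty \cite[Theorems 5.16 and 9.19]{CG}. The method of Wiles \cite{W} and
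Taylor--Wiles \cite{TW} patches modules, and requires the relevant cohomology
to lie in one degree. When it occupies $l_0+1$ degrees, the remedy of
\cite{CG} (see also Hansen \cite{Han}) is to patch complexes. This raises three
problems. First, one has to build perfect complexes of bounded size which
compute the localized cohomology, and hence to lift Hecke operators to chains
\cite[\S7]{CG}. Second, one has to patch them, and indeed to patch two
congruent systems at once \cite[Theorem 6.3, Proposition 6.6]{CG}. Third, one
has to show that the limit is a resolution and find its depth
\cite[Lemmas 6.1 and 6.2]{CG}.

Later treatments organize these steps differently, but they too rest on
complexes. Khare and Thorne \cite{KT} use Hecke algebras in the derived
category, and Gee and Newton \cite{GN} patch complexes along an ultrafilter.
The argument of \cite[\S\S6.3--6.4]{ACC} combines the two devices for a pair
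of complexes. Brochard, Iyengar and Khare \cite{BIK} have proposed a criterion
which would dispense with patching, but it is aimed at smooth local deformation
rings, and they prove it only in special cases.

Our point is that none of the three problems has to be solved. The theorem is a
statement about supports, and supports can be read from the long exact
sequences obtained by varying the coefficients. We prove the following; the
conjecture is that of \cite{CG}, and is recalled in \S\ref{sec:conj}.

\begin{theorem}\label{thm:main}
Assume Conjecture B. Let $F$ be a number field, let $p>n$ be a prime unramified
in $F$, and let $r:G_F\to\GL_n(\OL)$ be continuous and finitely ramified, with
reduction $\rbar$. Suppose that:
\begin{enumerate}
\item $r$ is odd and has determinant $\epsilon^{n(n-1)/2}$.
\item At each $v|p$, $r$ is crystalline with Hodge--Tate weights
$0,\dots,n-1$ for every embedding.
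\item The group $\rbar(G_{F(\zeta_p)})$ is absolutely irreducible and big.
\item $r|I_v$ is unipotent for each $v\nmid p$.
\item One of the following holds.
\begin{enumerate}
\item Some cuspidal representation $\pi_0$ of $\GL_n(\A_F)$, unramified above
$p$ and of trivial infinitesimal character, has Hecke polynomial congruent to
$\det(T-\rbar(\Frob_w))$ at all but finitely many places $w$.
\item $\rbar$ is Serre modular of minimal level, and $r$ ramifies only where
$\rbar$ does.
\end{enumerate}
\end{enumerate}
Then $r$ is modular: some cuspidal representation of $\GL_n(\A_F)$ of trivial
infinitesimal character has Hecke polynomial $\det(T-r(\Frob_w))$ at all but
finitely many $w$.
\end{theorem}

Condition (5b) has the meaning it is given in the proof in
\cite[\S\S8.5, 9.3]{CG}. The spaces and the conjecture are set up there for
Iwahori level at places of norm $1$ modulo $p$. Thus (5b) asks that the places
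$v\nmid p$ where $\rbar$ ramifies be of this kind, and that $\rbar$ occur in
the mod $p$ cohomology of that level. We make no claim about torsion classes of
other levels. In case (5a), which is the one applied to the Sato--Tate
conjecture in \cite[\S10]{CG}, there is no condition on norms. We deduce
Theorem~\ref{thm:main} from the near faithfulness statement
Theorem~\ref{thm:faithful}, which is \cite[Theorem 9.19]{CG}.

\medskip

We keep Taylor--Wiles primes, Kisin's framings \cite{Kis}, and Taylor's
comparison of two inertial types \cite{Tay}. What changes is the object being
patched: it is the functor which sends a module over the ring of diamond
operators to the homology with coefficients in that module. Limits are taken
along an ultrafilter, following Scholze \cite{Sch}. Functoriality in the
coefficients is familiar for $l_0=0$, with coefficients at $p$, from
\cite{EGS}. Our only estimate, Lemma~\ref{lem:supp}, adapts the induction in
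\cite[Theorem 2.1.1]{Han}, which Hansen attributes to Newton.

We also repair one step. The irreducibility of a local deformation ring
asserted in \cite[Lemma 8.2]{CG} is quoted from \cite{Tay}, where $\rbar|G_v$
is trivial, and it can fail otherwise. Proposition~\ref{prop:local} is a
substitute valid in general. In case (5a) one may make $\rbar|G_v$ trivial
during the base change of \S\ref{sec:bc}, so a reader interested only in that
case may quote \cite{Tay} and omit \S\ref{sec:local}.

\medskip

The paper is arranged as follows. Section~\ref{sec:ca} contains the commutative
algebra, and Section~\ref{sec:gal} the Galois deformation theory. Near
faithfulness is proved in Section~\ref{sec:hom}, and Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. Section~\ref{sec:local} treats the local deformation
rings.

\section*{Notation}

Let $K/\Q_p$ be finite, with integers $\OL$, uniformizer $\varpi$ and residue
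field $k$. Enlarging $K$ affects none of the theorems, and we assume that it
contains $\zeta_p$ and all conjugates of $F$. Fix $\overline K\simeq\C$. We
write $M^\vee$ for the Pontryagin dual of $M$. A finite place $v$ has
uniformizer $\pi_v$, residue field $k_v$ of order $q_v$, decomposition and
inertia groups $G_v\supset I_v$, and arithmetic Frobenius $\Frob_v$. The
cyclotomic character $\epsilon$ has Hodge--Tate weight $1$. A representation is
\emph{odd} if the multiplicities of the eigenvalues $\pm1$ of each complex
conjugation differ by at most one. Theorem~\ref{thm:main} is trivial for $n=1$,
so we take $n\ge2$.

\section{Some Commutative Algebra}\label{sec:ca}

Let $A=\OL[[y_1,\dots,y_s]]$ and $P=A[[X_1,\dots,X_a]]$. A module is called
\emph{finite} if it has finitely many elements.

\subsection{Supports}

\begin{df}
A \emph{homology theory of length $l$} on an abelian category of $A$-modules is
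an $A$-linear homological $\delta$-functor $h=(h_i)$ with values in
$P$-modules, such that $h_i=0$ unless $0\le i\le l$. We put
$h_*=\bigoplus h_i$.
\end{df}

The functor $h_0$ is right exact. If $x\in A$ is not a zero divisor on $M$,
there are exact sequences
\begin{equation}\label{eq:les}
0\to h_i(M)/x\to h_i(M/x)\to h_{i-1}(M)[x]\to0 .
\end{equation}

\begin{lemma}\label{lem:supp}
Let $h$ be a homology theory of length $l$ on finitely generated $A$-modules,
with $h_*(A)$ finitely generated over $A$. If $\q$ is a generic point of
$\Supp_Ph_*(A)$ and $h_i(A)_\q\ne0$, then
$$\dim P/\q\ \ge\ \dim A-l+i.$$
\end{lemma}

\begin{proof}
Let $c$ be the height of $\p=\q\cap A$. The image of $P$ in $\End_A(h_*(A))$ is
integral over $A$, so $\dim P/\q=\dim A/\p=\dim A-c$. Choose a regular sequence
$x_1,\dots,x_c$ in $\p$, and put $M_j=A/(x_1,\dots,x_j)$. The $P_\q$-module
$h_*(A)_\q$ has finite length, and by \eqref{eq:les} so does each
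$h_*(M_j)_\q$. An element of $\q$ cannot act injectively on a non-zero module
of finite length. Hence \eqref{eq:les} shows, by induction on $j$, that
$h_{i+j}(M_j)_\q\neq0$. Taking $j=c$ gives $i+c\le l$.
\end{proof}

\begin{lemma}\label{lem:nil}
Let $\Lambda$ be a finite quotient of $A$, and $h$ a homology theory of length
$l$ on finite $\Lambda$-modules. If an ideal $J\subset P$ kills
$h_*(\Lambda)$, then $J^{l+1}$ kills every $h_*(M)$.
\end{lemma}

\begin{proof}
An exact sequence $0\to M'\to\Lambda^b\to M\to0$ gives an exact sequence
$h_i(\Lambda)^b\to h_i(M)\to h_{i-1}(M')$. By induction on $i$, the ideal
$J^{i+1}$ kills $h_i(M)$ for all $M$.
\end{proof}

\subsection{Patching}

Fix a non-principal ultrafilter $\mathfrak F$ on the positive integers. The
phrase ``for most $N$'' means for a set of $N$ belonging to $\mathfrak F$, and
$\prod_{\mathfrak F}$ denotes the ultraproduct.

\begin{prop}\label{prop:patch}
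For each $N$, let $h^N$ be a homology theory of length $l$ on finite
$A/\m_A^N$-modules. Suppose that the order of $h^N_*(k)$ is bounded
independently of $N$. Then
$$h_i(M)=\varprojlim_t\ \prod\nolimits_{\mathfrak F}h_i^N(M/\m_A^tM)$$
is a homology theory of length $l$ on finitely generated $A$-modules, and
$h_*(A)$ is finitely generated over $A$. If $M$ is finite, then
$h_i(M)\simeq h_i^N(M)$ as $P$-modules for most $N$.
\end{prop}

\begin{proof}
For finite $M$, the order of $h^N_*(M)$ is bounded, by induction on the length
of $M$. There are only finitely many $P$-modules of a given order up to
isomorphism, and the last assertion follows. Ultraproducts are exact, so $h$ is
a homology theory on finite modules. Given an exact sequence
$0\to M'\to M\to M''\to0$ of finitely generated modules, apply $h$ to
$$0\to M'/(M'\cap\m_A^tM)\to M/\m_A^tM\to M''/\m_A^tM''\to0$$
and let $t\to\infty$. Inverse limits of finite groups are exact, and the terms
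on the left have limit $h_i(M')$ by the Artin--Rees lemma. This gives the long
exact sequence.

Finally, each $h_*(M)$ is a compact $A$-module. If $x\in\m_A$ is not a zero
divisor on $M$ and $h_*(M/x)$ is finitely generated, then so is $h_*(M)$, by
\eqref{eq:les} and Nakayama's lemma. Apply this along the sequence
$\varpi,y_1,\dots,y_s$, starting from $h_*(k)$.
\end{proof}

\section{Galois Deformations}\label{sec:gal}

Let $p>n$ be unramified in $F$. Let $\rbar:G_F\to\GL_n(k)$ be odd, of
determinant $\overline\epsilon^{\,n(n-1)/2}$, and Fontaine--Laffaille with
weights $0,\dots,n-1$ at each $v|p$. Write $\ad^0=\ad^0\rbar$. We assume that
$\Gamma=\rbar(G_{F(\zeta_p)})$ is absolutely irreducible and \emph{big}
\cite[Definition 2.5.1]{CHT}. The latter means that:
\begin{itemize}
\item $\Gamma$ has no quotient of order $p$, and
$H^0(\Gamma,\ad^0)=H^1(\Gamma,\ad^0)=0$;
\item for each non-zero $\Gamma$-submodule $W\subset\ad^0$, some
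$\gamma\in\Gamma$ has a simple eigenvalue in $k$ whose projector $e$ satisfies
$\tr(eW)\ne0$.
\end{itemize}
Let $R$ be a finite set of places $v$ such that $q_v\equiv1\bmod p$ and
$\rbar|I_v$ is unipotent. We suppose that $\rbar$ is unramified outside
$S=R\cup\{v|p\}$. All lifts in this section have determinant
$\epsilon^{n(n-1)/2}$.

\subsection{Local deformation rings}

For $v|p$, let $R_v$ be the framed Fontaine--Laffaille deformation ring. It is
a power series ring over $\OL$ in $n^2-1+[F_v:\Q_p]n(n-1)/2$ variables
\cite[\S2.4.1]{CHT}. For $v\in R$, let $R_v$ be the unrestricted framed
deformation ring. Put $\Rloc=\wh\bigotimes_{v\in S}R_v$.

Since $p>n$, there are distinct $p$th roots of unity $\xi_1,\dots,\xi_n$ with
product $1$. For $v\in R$, fix a generator $\sigma_v$ of the maximal pro-$p$
quotient of $I_v$. We consider two \emph{types} $\psi=(\psi_{v,i})$, each
consisting of $n$ characters of $I_v$ for every $v\in R$. For $\psi=1$ they are
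all trivial, and for $\psi=\chi$ they are given by $\chi_{v,i}(\sigma_v)=\xi_i$.
Let $\Rloc^\psi$ be the quotient of $\Rloc$ over which each $\sigma\in I_v$ has
characteristic polynomial $\prod_i(T-\psi_{v,i}(\sigma))$. Then
$\Rloc^1/\varpi=\Rloc^\chi/\varpi$, and we call the spectrum of this ring the
\emph{special fibre}. Put
$$d_0=1+(n^2-1)|S|+[F:\Q]\,n(n-1)/2 .$$

\begin{prop}\label{prop:local}\leavevmode
\begin{enumerate}
\item The special fibre has dimension $d_0-1$, and every irreducible component
of $\Spec\Rloc^1$ has dimension $d_0$.
\item Each generic point of the special fibre lies on only one irreducible
component of $\Spec\Rloc^1$.
\item Each irreducible component of $\Spec\Rloc^\chi$ of dimension $d_0$
contains the whole special fibre.
\end{enumerate}
\end{prop}

If $\rbar|G_v$ is trivial for all $v\in R$, this follows from
\cite[Proposition 3.1]{Tay} and \cite[Lemma 3.3]{BLGHT}, and
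$\Spec\Rloc^\chi$ is irreducible. In general it is not: if $R=\{v\}$ and
$\rbar|G_v$ is a sum of $n$ distinct unramified characters, it has $n!$
components. We prove the proposition in \S\ref{sec:local}. Note that, up to the
shift in dimensions, its assertions are unaffected by adding or removing power
series variables.

\subsection{Global deformation rings}

A \emph{Taylor--Wiles set} is a finite set $Q$ of places $v\notin S$ with
$q_v\equiv1\bmod p$, each equipped with a simple eigenvalue $\alpha_v\in k$ of
$\rbar(\Frob_v)$. Let $R_Q$ classify the deformations of $\rbar$ which are
unramified outside $S\cup Q$, are Fontaine--Laffaille above $p$, and have the
following shape at $v\in Q$: they are the direct sum of a character lifting the
$\alpha_v$-eigenline and a complement on which $I_v$ acts by scalars. Let
$R_Q^\psi$ be the quotient of type $\psi$.

Let $\Delta_Q$ be the maximal $p$-quotient of $\prod_{v\in Q}k_v^\times$. By
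class field theory, the scalars above make $R_Q$ an $\OL[\Delta_Q]$-algebra,
and the surjection $R_Q^\psi\onto R_\emptyset^\psi$ kills the augmentation
ideal. Adding framings at $S$ gives an $\Rloc$-algebra
$$R_Q[[z]]=R_Q[[z_1,\dots,z_j]],\qquad j=n^2|S|-1,$$
whose base change to $\Rloc^\psi$ is $R_Q^\psi[[z]]$.

\subsection{The numerical coincidence}

If $F$ has signature $(r_1,r_2)$, put
$l_0=r_1\lfloor (n-1)/2\rfloor+r_2(n-1)$. Since $\rbar$ is odd,
\begin{equation}\label{eq:inf}
\sum_{v|\infty}\dim H^0(G_v,\ad^0)=[F:\Q]\,n(n-1)/2+l_0 .
\end{equation}
The next statement is standard (compare \cite[Proposition 2.5.9]{CHT} and
\cite[\S3.2]{Kis}).

\begin{prop}\label{prop:tw}
Let $q=\dim H^1(G_{F,S},\ad^0(1))$, and define $g$ by $d_0+g=1+q+j-l_0$. For
each $N\ge1$ there is a Taylor--Wiles set $Q_N$ of $q$ places with
$q_v\equiv1\bmod p^N$, and a surjection of $\Rloc$-algebras
$\Rloc[[x_1,\dots,x_g]]\onto R_{Q_N}[[z]]$.
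\end{prop}

\begin{proof}
Let $Q$ be a Taylor--Wiles set, and let $e_v$ be the projector attached to
$\alpha_v$. The tangent space of the condition at $v\in Q$ is
$$L_v=H^1_{\mathrm{ur}}(G_v,\ad^0)+H^1(G_v,k\cdot(ne_v-1)).$$
It has dimension $\dim H^0(G_v,\ad^0)+1$, and $L_v^\perp$ consists of the
unramified classes $c$ with $\tr(e_vc(\Frob_v))=0$. Let $\mathrm{Sel}$ be the
Selmer group of $\ad^0$ with local conditions $0$ at $S$ and $L_v$ at $Q$. The
dual Selmer group is
$$\mathrm{Sel}^\perp=\{c\in H^1(G_{F,S},\ad^0(1)):
\tr(e_vc(\Frob_v))=0\text{ for all }v\in Q\}.$$
The relative tangent space of $R_Q[[z]]$ over $\Rloc$ has dimension
$\dim\mathrm{Sel}+\sum_{v\in S}\dim H^0(G_v,\ad\,\rbar)-1$. By the
Greenberg--Wiles formula and \eqref{eq:inf}, this equals
$$\dim\mathrm{Sel}^\perp+|Q|+|S|-1-[F:\Q]\,n(n-1)/2-l_0 ,$$
which is $g$ if $|Q|=q$ and $\mathrm{Sel}^\perp=0$.

We choose the places one at a time. By the Chebotarev density theorem, it is
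enough to find, for each class $c\neq0$, an element
$\sigma\in G_{F(\zeta_{p^N})}$ and a simple eigenvalue of $\rbar(\sigma)$ whose
projector satisfies $\tr(ec(\sigma))\ne0$. Let $L$ be the field cut out by
$\rbar$ and $\zeta_{p^N}$. Bigness shows first that $\Gal(L/F(\zeta_p))$ is the
product of $\Gamma$ and a $p$-group, and then that
$H^1(\Gal(L/F),\ad^0(1))=0$. Thus $c(G_L)$ spans a non-zero $\Gamma$-submodule
$W$. Take $\gamma$ and $e$ with $\tr(eW)\ne0$, and lift $\gamma$ to
$\sigma_0\in G_{F(\zeta_{p^N})}$. Since $c(\tau\sigma_0)=c(\tau)+c(\sigma_0)$
for $\tau\in G_L$, some $\sigma=\tau\sigma_0$ will do.
\end{proof}

\section{Homology of Arithmetic Quotients}\label{sec:hom}

\subsection{Arithmetic quotients and Hecke operators}

We use the orbifolds
$\PGL_n(F)\backslash\PGL_n(\A_F)/UK_\infty^0$ of \cite[\S9]{CG}, where
$K^0_\infty$ is a maximal connected compact subgroup at infinity. Write
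$2q_0+l_0$ for their dimension. For $Y$, the group $U$ is Iwahori at $R$ and
$\PGL_n(\OL_{F_v})$ elsewhere. For $Y_0(Q)$, we replace the factor at each
$v\in Q$ by the matrices which reduce to
$\left(\begin{smallmatrix}a&*\\0&D\end{smallmatrix}\right)$ with
$D\in\GL_{n-1}(k_v)$. For $Y_1(Q)$, we pass to the kernel of
$\kappa_v=a^{1-n}\det D$.

A type $\psi$ gives a character of the Iwahori subgroups, and hence a rank one
local system which is trivial modulo $\varpi$. A finite $\OL[\Delta_Q]$-module
$M$ gives a local system on $Y_0(Q)$ through the $\kappa_v$. We write
$H^*_\psi(Y_0(Q),M)$ for the cohomology of their tensor product.

For $w\notin S\cup Q$, let $T_{w,i}$ be the Hecke operator of
$\diag(\pi_w,\dots,\pi_w,1,\dots,1)$, with $i$ entries $\pi_w$. The \emph{Hecke
polynomial} at $w$ is $\sum_i(-1)^iq_w^{i(i-1)/2}T_{w,i}T^{n-i}$. For $v\in Q$,
let $V_v$ be the operator of $\diag(\pi_v,1,\dots,1)$; conjugation by this
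matrix does not change $\kappa_v$. These operators are composites of pullbacks
and transfers. They therefore act on $H^*_\psi(Y_0(Q),M)$ naturally in $M$ and
compatibly with connecting maps, and they commute with one another.

A subscript $\m$ denotes localization at the maximal ideal modulo which the
Hecke polynomials are the $\det(T-\rbar(\Frob_w))$ and the diamond operators
are trivial. For $\m_Q$ we require in addition that $V_v\equiv\alpha_v$.

\subsection{The conjecture on Galois representations}\label{sec:conj}

We use the following part of \cite[Conjecture B]{CG}.

\begin{conjB}
Let $Q$ be empty or one of the sets of Proposition~\ref{prop:tw}, let
$\psi\in\{1,\chi\}$, and let $m\ge1$.
\begin{enumerate}
\item[(i)] The $\OL[\Delta_Q]$-algebra $R_Q^\psi$ acts on
$H^*_\psi(Y_1(Q),\OL/\varpi^m)_\m$, and for $w\notin S\cup Q$ the
characteristic polynomial of $\Frob_w$ acts as the Hecke polynomial.
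\item[(ii)] $H^i(Y,k)_\m=0$ for $i\notin[q_0,q_0+l_0]$, and the Borel--Serre
boundary has $H^*(\partial Y,k)_\m=0$.
\item[(iii)] Pullback followed by projection is an isomorphism
$$H^*(Y,\OL/\varpi^m)_\m\simeq H^*(Y_0(Q),\OL/\varpi^m)_{\m_Q}.$$
\end{enumerate}
\end{conjB}

Here (ii) and (iii) are contained in parts (4) and (5) of the conjecture in
\cite{CG}, while (i) is the existence of the Galois representation together
with parts (1)--(3). As in the proof of \cite[Theorem 9.19]{CG}, compatibility
at $Q$ is understood to include that $\Delta_Q$ acts by the diamond operators.

\subsection{Modularity lifting}

\begin{theorem}\label{thm:faithful}
Assume Conjecture B, and suppose that $H^*(Y,k)_\m\neq0$. Then the
$R^1_\emptyset$-module $H=H^{q_0}(Y,K/\OL)_\m^\vee$ is nearly faithful, that
is, its support is all of $\Spec R^1_\emptyset$.
\end{theorem}

\begin{proof}
Take $Q_N$ as in Proposition~\ref{prop:tw}, and put
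$$A=\OL[[y_1,\dots,y_q,z_1,\dots,z_j]],\quad B=\Rloc[[x_1,\dots,x_g]],\quad
B^\psi=\Rloc^\psi[[x_1,\dots,x_g]].$$
By Proposition~\ref{prop:local}(1), both rings $B^\psi$ have dimension at most
$d:=d_0+g=\dim A-l_0$.

\medskip\noindent\emph{The functors.}
Map $A$ onto $\OL[\Delta_{Q_N}][[z]]$ by sending the $1+y_i$ to generators of
the $q$ cyclic factors. The kernel lies in $\m_A^N$. For a finite module $M$
over this quotient, put
$$h_i^{N,\psi}(M)=H_\psi^{q_0+i}(Y_0(Q_N),M^\vee)_{\m_{Q_N}}^\vee .$$
This is an $A$-linear homological $\delta$-functor. By (iii), we have
$h_i^{N,\psi}(k)\simeq H^{q_0+i}(Y,k)^\vee_\m$ for every $N$. By (ii) and
induction on the length of $M$, it follows that $h_i^{N,\psi}=0$ unless
$0\le i\le l_0$.

Let $b_1,\dots,b_a$ generate $\m_B$, and let $P=A[[X_1,\dots,X_a]]$. We make
$P$ act through Hecke operators. Sending $T_{w,1}$ to the trace of $\Frob_w$
defines a homomorphism of $A$-algebras from a polynomial ring
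$$A[T_{w,1}:w\notin S\cup Q_N]\longrightarrow R_{Q_N}[[z]].$$
Its image is dense, since $R_{Q_N}$ is topologically generated by traces.
Choose polynomials $t_{N,1},\dots,t_{N,a}$ whose images agree, modulo the
square of the maximal ideal, with the images of $b_1,\dots,b_a$ under
$B\onto R_{Q_N}[[z]]$. Each $t_{N,i}$ is nilpotent on $h_*^{N,\psi}(M)$, and we
let $X_i$ act by it. The same choice gives a homomorphism
$P\to R_{Q_N}[[z]]$, which we lift to a homomorphism of $\OL$-algebras
$$\beta_N:P\to B,\qquad\beta_N(X_i)\equiv b_i\bmod\m_B^2 .$$

Now $h^{N,1}$ and $h^{N,\chi}$ are homology theories of length $l_0$, and on
modules killed by $\varpi$ they are the same functor.
Proposition~\ref{prop:patch} gives theories $h^1$ and $h^\chi$ with
\begin{equation}\label{eq:same}
h^1_0(A)/\varpi=h_0^1(A/\varpi)=h_0^\chi(A/\varpi)=h_0^\chi(A)/\varpi .
\end{equation}
Since $B$ is compact, the $\beta_N$ have a limit $\beta$ along $\mathfrak F$.
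Like the $\beta_N$, it is surjective, and we use it to regard $\Spec B$ as
closed in $\Spec P$. Let $Z^\psi=\Supp_Ph^\psi_*(A)$. This set is non-empty by
\eqref{eq:les}, because $h_*^\psi(k)\ne0$.

\medskip\noindent\emph{$Z^\psi$ is contained in $\Spec B^\psi$.}
Let $J_N$ and $J$ be the kernels of the surjections $P\to B^\psi$ induced by
$\beta_N$ and $\beta$. Put
$\Lambda=\OL[\Delta_{Q_N}][[z]]/(\varpi^m,z_1^m,\dots,z_j^m)$. By Shapiro's
lemma, $h_*^{N,\psi}(\Lambda)$ is a direct summand of
$$H_\psi^*(Y_1(Q_N),\OL/\varpi^m)_\m^\vee\otimes_\OL
\OL[[z]]/(z_1^m,\dots,z_j^m).$$
By (i), $P$ acts on this module through $R^\psi_{Q_N}[[z]]$, so $J_N$ kills it.
As $m$ is arbitrary, Lemma~\ref{lem:nil} shows that $J_N^{l_0+1}$ kills every
$h_*^{N,\psi}(M)$.

Now fix $f\in J$ and a finite $A$-module $M$, and choose $t$ such that $\m_P^t$
kills $h_*^\psi(M)$. For most $N$, we have both $f\in J_N+\m_P^t$ and
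$h_*^\psi(M)\simeq h_*^{N,\psi}(M)$. Hence $f^{l_0+1}$ kills $h^\psi_*(M)$ for
every finite $M$, and so it kills $h_*^\psi(A)$.

\medskip\noindent\emph{$Z^1$ is all of $\Spec B^1$.}
Since $\dim Z^\psi\le\dim A-l_0$, Lemma~\ref{lem:supp} shows that $Z^\psi$ is a
union of $d$-dimensional components of $\Spec B^\psi$, and that
$Z^\psi=\Supp h_0^\psi(A)$. By Proposition~\ref{prop:local}(3), $Z^\chi$
contains the special fibre. By \eqref{eq:same}, so does $Z^1$. Let $W$ be an
irreducible component of $\Spec B^1$. By Proposition~\ref{prop:local}(1), it
contains a generic point of the special fibre. This point lies on a component
contained in $Z^1$, which must be $W$ by Proposition~\ref{prop:local}(2).

\medskip\noindent\emph{Return to $Y$.}
Let $\phi_N$ be the composite
$B^1\onto R^1_{Q_N}[[z]]\onto R^1_\emptyset$, where $z_i\mapsto0$, and let
$\phi$ be the limit of the $\phi_N$ along $\mathfrak F$. It is surjective, as
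one sees modulo the square of the maximal ideal, and $\phi\beta$ kills the
ideal $\mathfrak a=(y_1,\dots,y_q,z_1,\dots,z_j)$. By (i)--(iii), there are
isomorphisms $h_0^{N,1}(\OL/\varpi^m)\simeq H/\varpi^m$, compatible as $m$
varies, under which $P$ acts through $\phi_N\beta_N$. In the limit,
$$h_0^1(A)/\mathfrak a=h_0^1(\OL)\simeq H,$$
with $P$ acting through $\phi\beta$. The support of $H$ is therefore
$\Spec B^1/\beta(\mathfrak a)B^1$, which contains $\Spec R^1_\emptyset$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Say that an automorphic representation \emph{matches} $r$ at $w$ if it is
unramified at $w$ with Hecke polynomial $\det(T-r(\Frob_w))$.

\subsection{Cuspidality}

\begin{lemma}\label{lem:cusp}
Under the hypotheses of Theorem~\ref{thm:faithful}, let $r$ be an $\OL$-point
of $R^1_\emptyset$. Then some cuspidal $\pi$ of trivial infinitesimal character
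matches $r$ at every $w\notin S$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:faithful}, the Hecke eigenvalues given by $r$ occur in
$H[1/p]$, and hence in $H^{q_0}(Y,\C)$. By (ii), they occur in the image of
compactly supported cohomology. Classes in this image are represented by square
integrable harmonic forms, and those come from the discrete spectrum \cite{BG}.
So a discrete automorphic representation $\pi$ of trivial infinitesimal
character matches $r$ outside $S$.

By the classification of the discrete spectrum \cite{MW}, there is an integer
$b|n$, equal to $1$ only if $\pi$ is cuspidal, such that the roots of each
Hecke polynomial fall into strings $\{\alpha,q_w\alpha,\dots,q_w^{b-1}\alpha\}$.
If $q_w\equiv1\bmod p$, every eigenvalue of $\rbar(\Frob_w)$ then has
multiplicity divisible by $b$. Bigness provides such a $w$ with a simple
eigenvalue, so $b=1$.
\end{proof}

This proves Theorem~\ref{thm:main} in case (5b).

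\subsection{Base change}\label{sec:bc}

Assume (5a). The central character of $\pi_0$ has finite order and is
residually trivial, so it has $p$-power order. Since $p\nmid n$, we may twist
$\pi_0$ by a power of this character to make it trivial.

Let $E/F$ be cyclic of prime degree, cut out by a character $\eta$. By
\cite[Chapter 3, Theorems 4.2 and 5.1]{AC}, the base change $\BC_E(\pi)$ of a
cuspidal $\pi$ exists, is compatible with local base change, and is cuspidal
unless $\pi\simeq\pi\otimes\eta$. Moreover, a Galois invariant cuspidal
representation over $E$ descends to $F$, uniquely up to twist by powers of
$\eta$. Suppose that $\pi$ is congruent to $\rbar$ and
$\rbar(G_E)=\rbar(G_F)$. Then $\BC_E(\pi)$ is cuspidal: otherwise $\tr\rbar$
would vanish outside $G_E$, whereas it takes the value $n\ne0$ on every coset.

Let $R$ now be any finite set of places prime to $p$ such that $r$ and $\pi_0$
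are unramified outside $S=R\cup\{v|p\}$. Local Galois groups are solvable. By
the local Langlands correspondence, there are therefore primes
$\ell_1,\dots,\ell_m$ and towers
$$F_v=L_{v,0}\subset L_{v,1}\subset\dots\subset L_{v,m}\qquad(v\in R)$$
with the following properties. The $i$th step is cyclic of degree $1$ or
$\ell_i$, the residue field of $L_{v,m}$ has order $1$ modulo $p$, and
$\pi_{0,v}$ acquires an Iwahori fixed vector over $L_{v,m}$. We prove, by
induction on $m$ and for all $F$ at once, that some cuspidal $\pi$ of trivial
infinitesimal character matches $r$ at every $w\notin S$. To avoid assuming the
existence of further Galois representations, we descend by varying the
extension, in the spirit of \cite{BR}.

If $m=0$, then $\pi_0$ contributes to $H^*(Y,\C)$ \cite[\S3.5]{Clo}. Thus
$H^*(Y,k)_\m\ne0$, and Lemma~\ref{lem:cusp} applies.

Let $m>0$, and let $L$ be the field cut out by $\rbar$ and $\zeta_p$. Call a
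cyclic extension $E/F$ of degree $\ell_1$ \emph{admissible} if $E\not\subset L$,
the places above $p$ and $\infty$ split, and the completions above each
$v\in R$ are $L_{v,1}$. By the Grunwald--Wang theorem, which has no exceptional
case in prime degree, admissible extensions exist with any prescribed splitting
at finitely many other places. In particular, they may be chosen outside any
given number field. All the hypotheses pass to an admissible $E$, so induction
gives a cuspidal $\pi_E$ which matches $r|G_E$ at every place not above $S$.

Fix an admissible $E_0$, cut out by $\eta$. By strong multiplicity one,
$\pi_{E_0}$ is Galois invariant, so it equals $\BC_{E_0}(\pi)$ for a cuspidal
$\pi$ of trivial infinitesimal character. Suppose that each twist
$\pi\otimes\eta^i$ fails to match $r$ at some place $w_i\notin S$. Choose an
admissible $E\not\subset E_0L$ in which all the $w_i$ split. Then $\pi_E$ and
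$\BC_E(\pi)$ have the same cuspidal base change to $EE_0$, so
$\pi_E=\BC_E(\pi\otimes\eta^i)$ for some $i$. Comparing components at a place
above $w_i$ gives a contradiction. This completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Proof of Proposition~\ref{prop:local}}\label{sec:local}

The places above $p$ contribute only power series variables, and we discard
them. Since $p\nmid n$, allowing the determinant of Frobenius to vary adds one
such variable at each $v\in R$, and we allow this. We write the proof for
$R=\{v\}$. For general $R$, replace each scheme by the product of its analogues
over $v\in R$, and multiply $n^2$ and $n$ by $|R|$ in the dimension counts.

\subsection{Pairs of matrices}

A lift of $\rbar|G_v$ is determined by the images $\Phi$ and $\Sigma$ of a
Frobenius lift and of $\sigma_v$. In $\GL_n\times\GL_n$ over $\OL$, consider
the closed subschemes
$$X=\{\Phi\Sigma=\Sigma^{q_v}\Phi\},\qquad C=\{\Phi\Sigma=\Sigma\Phi\}.$$
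Let $X^\psi\subset X$ be given by prescribing the characteristic polynomial of
$\Sigma$ according to $\psi$. That polynomial divides $T^p-1$ when $\psi=\chi$,
so the same condition also cuts out $X^\chi$ in $C$. The common special fibre
$X_0$ of $X^1$ and $X^\chi$ consists of the commuting pairs with $\Sigma$
unipotent.

A hat denotes base change to the completed local ring of $\GL_n\times\GL_n$ at
the point $\rbar|G_v$. Thus $\wh X^\psi$ is the spectrum of the ring to be
studied. By excellence, this base change is a regular morphism, so it preserves
regularity and normality.

Call a geometric point of $C$ \emph{cyclic} if one vector generates the
underlying space $V$ under $\Phi$ and $\Sigma$. Call it \emph{good} if $\Sigma$
has a cyclic vector on each generalized eigenspace of $\Phi$. Good points are
cyclic. Decomposition by the eigenvalues of $\Phi$ at such points is also used
in \cite{Tay,Sho}.

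\begin{lemma}\label{lem:strata}
The scheme $X_0$ has pure dimension $n^2$. Its generic points are good, and its
points of codimension one are cyclic.
\end{lemma}

\begin{proof}
Work over $\overline k$. The pairs with $\Sigma$ in a given conjugacy class
form an irreducible variety of dimension $n^2$, and there are finitely many
classes. It therefore suffices to fix $\Sigma$ and count codimensions in its
commutant. This algebra maps linearly onto a parabolic subalgebra $\p$ of
$\End(V/(\Sigma-1)V)$. By Nakayama's lemma, the pair is good if the image of
$\Phi$ has distinct eigenvalues, and cyclic if the image has a cyclic vector.

The first condition holds on a dense open subset of $\p$. We claim that the
second fails only in codimension at least two. In the algebra
$\mathfrak b\subset\p$ of triangular matrices, it can fail only on the
hyperplanes where two diagonal entries agree, and each of these contains a
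regular nilpotent matrix. This proves the claim for $\mathfrak b$. If
$\mathcal B\subset\mathcal P$ are the corresponding groups, then conjugation
$\mathcal P\times^{\mathcal B}\mathfrak b\to\p$ is a surjection between
varieties of equal dimension, which proves it for $\p$.
\end{proof}

Let $C'$ be the normalization of the finite cover of $C$ obtained by ordering
the eigenvalues $t_1,\dots,t_n$ of $\Sigma$. It is a variant of the isospectral
commuting variety of \cite{Gin}.

\begin{lemma}\label{lem:smooth}\leavevmode
\begin{enumerate}
\item $C$ is smooth over $\OL$ at cyclic points.
\item The map $(t_1,\dots,t_n):C'\to\mathbb A^n_\OL$ is smooth above good
points.
\item $X^1_{\mathrm{red}}$ is smooth over $\OL$ at good points of $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Commuting pairs equipped with a generating vector form a $\GL_n$-torsor over an
open part of the Hilbert scheme of $n$ points in $\mathbb A^2_\OL$. The latter
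is smooth over $\OL$ \cite{Fog}, which proves (1).

\'Etale locally near a good point, $V$ splits as $\bigoplus V_i$ according to
the eigenvalues of $\Phi$ at that point. On $C$, the matrix $\Sigma$ preserves
this decomposition. A nearby point of $C$ thus consists of a decomposition, an
operator $\Sigma_i$ with a cyclic vector on each $V_i$, and a polynomial
$\Phi_i$ in $\Sigma_i$ of degree less than $\dim V_i$. Hence the map which
records the characteristic polynomials $f_i$ of the $\Sigma_i$ is smooth. Our
cover is pulled back along this map from the scheme
$\{\prod_if_i=\prod_j(T-t_j)\}$. The normalization of that scheme is a disjoint
union of copies of $\mathbb A^n_\OL$, one for each way of distributing the
$t_j$ among the $f_i$. Normalization commutes with smooth base change, and (2)
follows.

On $X^1$ we may form $\nu=\log\Sigma$, since $p>n$, and then
$\Phi\nu=q_v\nu\Phi$. As $q_v\equiv1\bmod p$, the operator $\nu$ preserves the
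$V_i$ near a point of $X_0$. A nearby point of $X^1_{\mathrm{red}}$ thus
consists of a decomposition, regular nilpotent operators $\nu_i$, and solutions
of $\Phi_i\nu_i=q_v\nu_i\Phi_i$. Such a solution is determined by its value on
a cyclic vector, which is arbitrary. These data form a smooth $\OL$-scheme,
which proves (3).
\end{proof}

\subsection{The unipotent type}

At any point of $X$, the eigenvalues of $\Sigma$ are permuted by the $q_v$th
power map, so they are roots of unity. They are therefore unchanged by any
specialization which preserves the characteristic. In particular, the special
fibre of $\wh X$ is $\wh X_0$ as a set, and has dimension $n^2$. Since $\wh X$
is defined by $n^2$ equations in a regular scheme of dimension $2n^2+1$, all of
its components have dimension $n^2+1$. A component which meets $\wh X^1$ in
characteristic zero is contained in $\wh X^1$.

By Lemmas~\ref{lem:strata} and \ref{lem:smooth}(3), each generic point of
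$\wh X_0$ lies on exactly one component of $\wh X^1$, and no component of
$\wh X^1$ lies in characteristic $p$. Every component of $\wh X^1$ is therefore
a component of $\wh X$. This proves parts (1) and (2) of the proposition.

\subsection{The type $\chi$}

We apply Grothendieck's connectedness theorem twice. It reads as follows
(\cite[XIII, 2.1]{SGA2}, \cite[\S19.2]{BS}).

\begin{quote}\emph{Let $Z$ be the zero locus of $m$ non-units in a complete
Noetherian local domain of dimension $e$. If $Z$ is the union of two proper
closed subsets, then they meet in dimension at least $e-m-1$.}\end{quote}

We first show that one irreducible component $C_0$ of $\wh C$ contains all of
$\wh X_0$. Choose $C_0$ to contain some component of $\wh X_0$. As a set,
$\wh X_0$ is defined by the $n^2$ equations of $X$ in a power series ring over
$k$ in $2n^2$ variables. If $\wh X_0\not\subset C_0$, then a component of
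$\wh X_0$ inside $C_0$ and one not inside $C_0$ meet at a point of codimension
at most one in $\wh X_0$. By Lemmas~\ref{lem:strata} and \ref{lem:smooth}(1),
$\wh C$ is regular at this point, so $C_0$ is the only component through it.
This is a contradiction.

Now let $W$ be a component of $\wh X^\chi$ of dimension $n^2+1$. It contains a
generic point of $\wh X_0$, at which $\wh C$ is regular, so $W\subset C_0$. The
scheme $\wh{C'}$ is normal, and is finite and surjective over $\wh C$. Some
connected component $D$ of it maps onto $C_0$, and $D$ is the spectrum of a
complete local domain. A point of $D$ above a generic point of $\wh X_0$ has
closure of dimension $n^2$. By Lemma~\ref{lem:smooth}(2), the map
$D\to\mathbb A^n_\OL$ is flat there, so this point has height at least $n+1$.
Hence $\dim D\ge n^2+n+1$.

Let $D^\chi\subset D$ be defined by the $n$ equations $t_i=\xi_i$, with the
$\xi_i$ ordered so that the image of $D^\chi$ contains $W$. This image lies in
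$\wh X^\chi$. It also contains $\wh X_0$, because $t_i=1=\xi_i$ at every point
above $\wh X_0$. It remains to show that $D^\chi$ is irreducible, for then its
image is $W$, and $W\supset\wh X_0$.

If $D^\chi$ were reducible, the connectedness theorem would give a point lying
on two components whose closure has dimension at least $n^2$. In characteristic
$p$, such a point lies above a generic point of $X_0$. In characteristic zero,
$\Sigma$ has distinct eigenvalues there. In both cases it lies above a good
point of $C$, so $D^\chi$ is regular there by Lemma~\ref{lem:smooth}(2). A
regular point lies on only one component. This contradiction proves part (3).
\qed

\end{document}
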